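\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\begin{document}

\centerline{\Large\bf On a problem of Cygan, Sandri\'c, \v Sebek and Wade}
\bigskip

{\small
The constant in the law of the iterated logarithm for the area of the convex
hull of the centre of mass of a planar random walk with drift is found: it
equals $\sqrt{38}/64$. The underlying isoperimetric problem is solved, including
the case of equality. The extremal curve is not convex.}
\bigskip
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section*{1. The problem. Plan of the solution}

Let $f$ be an absolutely continuous function on $[0,1]$ with $f(0)=0$ and
$f'\in L_2$. Its {\it running average} is
$$g(t)=\frac1t\int_0^t f(s)\,ds=\int_0^1\Big(1-\frac st\Big)_+f'(s)\,ds,
\qquad g(0)=0.$$
Denote by ${\cal G}$ the set of all such $g$. Since $f'=(tg)''$, it is a
Hilbert space with the scalar product
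$\langle g,h\rangle=\int_0^1(tg)''(th)''\,dt$. The number
$E(g)=\langle g,g\rangle=\int_0^1f'^2\,dt$ is called the {\it energy} of $g$.

For a continuous function $g$ on $[0,1]$, let $\overline g$ be its least concave
majorant and $\underline g$ its greatest convex minorant. Put
$w=\overline g-\underline g$. Then $A(g)=\int_0^1w\,dt$ is the area of the
convex hull of the graph of $g$. Three elementary facts about it will be used.

$1^\circ$. $A$ is a continuous seminorm on $C[0,1]$, and it vanishes exactly on
linear functions.

$2^\circ$. The function $t\mapsto(t-s)_+$, $0\le s\le1$, has area $s(1-s)/2$.

$3^\circ$. The function $w$ is concave and $w(0)=0$. Hence $A(g)\le w(1/2)$,
and $w(t)/t$ does not increase.\smallskip

W.~Cygan, N.~Sandri\'c, S.~\v Sebek and A.~Wade [1] considered a planar random
walk with unit drift and unit covariance matrix. They proved that the area of
the convex hull of the first $n$ positions of its centre of mass, divided by
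$n^{3/2}\sqrt{\ln\ln n}$, almost surely has the upper limit
$$\vartheta=\lambda/\sqrt2,\qquad\hbox{where}\qquad
\lambda=\sup\{A(g):\ g\in{\cal G},\ E(g)\le1\}.$$
The computation of $\vartheta$ is posed as an open problem in [1, \S1]. The
following theorem gives $\vartheta=\sqrt{38}/64=0.09631\dots$\medskip

{\bf Theorem ${\cal A}$.} 1. Every $g\in{\cal G}$ satisfies
$A(g)\le\frac{\sqrt{19}}{32}\sqrt{E(g)}$.

2. Equality holds if and only if $g$ is a multiple of the function
$$g_*(t)=\begin{cases}
\dfrac t4-\dfrac{13t^2}{48}-\dfrac{t^2}6\ln\dfrac3{4t},&0<t\le\frac34,\\[3mm]
\dfrac{t^2-3t+3}{16}-\dfrac9{256\,t},&\frac34\le t\le1.
\end{cases}$$
\smallskip

The estimate $\vartheta\ge0.090435$ is obtained in [1]; we know of no later
progress. For the hull of the walk itself the corresponding problem is solved
in [1] and, in the setting of large deviations, in [2], [3]. There the extremal
curve is convex. Here it is not (see \S7), so a reduction to convex curves is
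impossible.

We share the aim of excluding changes of direction with
the proof of the DNA inequality by A.I.~Nazarov and
F.V.~Petrov [4], which develops that of J.~Lagarias and T.~Richardson [5].
In [4] a curve is divided into parts turning in one direction. Changes of
direction are removed by replacing a part of the curve with a part of the
boundary of its convex hull, and by comparing what the numerator and the
denominator of the ratio lose. In our problem such a replacement splits the
energy into two summands exactly, and they can be estimated separately.

First we pass to an extremal curve and write an equation for it. Then we
estimate the pockets cut off by the edges of its hull. The equation shows that
the curve starts by running along the boundary. The main step is to prove that
it never changes direction, that is, never reaches the opposite side of the
hull. What remains is a one-parameter family, for which both claims are checked
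directly.

\section*{2. Reduction to an extremal curve}

For $0\le t\le u\le1$, $u>0$, put
$$k(t,u)=k(u,t)=\int_0^t\Big(1-\frac st\Big)\Big(1-\frac su\Big)ds
=\frac t2-\frac{t^2}{6u},$$
and let $k(0,0)=0$. For a finite signed measure $\nu$ on $[0,1]$ define
$g_\nu(t)=\int k(t,u)\,d\nu(u)$. By Fubini's theorem $g_\nu\in{\cal G}$,
$(sg_\nu)''=\int_{(0,1]}(1-s/u)_+\,d\nu(u)$, and
$$\langle g_\nu,h\rangle=\int h\,d\nu\qquad\hbox{for all }h\in{\cal G}.\eqno(1)$$

Let $C\subset[0,1]$ be a closed set containing $0$ and $1$. The components of
$[0,1]\setminus C$ are called its {\it gaps}. A gap $(u,v)$ is {\it inner} if
$v<1$ (the case $u=0$ is allowed). Denote by $I_Ch$ the function which coincides
with $h$ on $C$ and is linear on the closure of every gap. Then
$$\int_0^1I_Ch\,dt=\int h\,d\nu_C,$$
where $\nu_C$ consists of the Lebesgue measure on $C$ and, for every gap
$(u,v)$, of two atoms of mass $(v-u)/2$ at $u$ and $v$. In particular,
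$$\int d\nu_C=1,\qquad\int u\,d\nu_C=\frac12,\qquad
\int u^2\,d\nu_C=\frac13+\frac{S_C}6,\eqno(2)$$
where $S_C$ is the sum of the cubes of the lengths of the gaps.

For any two such sets $C$, $D$ we have $I_Cg\le\overline g$ and
$I_Dg\ge\underline g$. Therefore
$$A(g)\ge\int g\,d(\nu_C-\nu_D).\eqno(3)$$
Equality holds for the {\it contact sets} $C=\{g=\overline g\}$,
$D=\{g=\underline g\}$.

The set $\{g\in{\cal G}:E(g)\le1\}$ is compact in $C[0,1]$, being a continuous
image of the compact set $\{f:\ f(0)=0,\ \int f'^2\le1\}$. So the supremum
$\lambda>0$ is attained. We call $g$ {\it extremal} if
$A(g)=E(g)=\lambda^2$. Every nonzero function with $A(g)=\lambda\sqrt{E(g)}$ is
a multiple of an extremal one.\medskip

{\bf Lemma 1.} If $\nu=\nu_C-\nu_D$, then $E(g_\nu)\le A(g_\nu)$ and
$E(g_\nu)\le\lambda^2$. If $C$ and $D$ are the contact sets of an extremal
function $g$, then $g=g_\nu$.\medskip

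{\bf Proof.} By (1) and (3),
$E(g_\nu)\le A(g_\nu)\le\lambda\sqrt{E(g_\nu)}$. For an extremal $g$ we have
$\langle g,g_\nu\rangle=A(g)=\lambda^2$, while the norms of $g$ and $g_\nu$ do
not exceed $\lambda$. Hence $g=g_\nu$.\hfill$\square$\medskip

{\bf Lemma 2.} Let $C=[0,a]\cup\{1\}$, $D=\{0,1\}$, $0\le a\le1$, and
$\nu=\nu_C-\nu_D$. Then $E(g_\nu)\le19/1024$, with equality only for $a=3/4$.
For this value $g_\nu=g_*$.\medskip

{\bf Proof.} On $(0,1]$ the measure $\nu$ consists of the Lebesgue measure on
$(0,a)$, an atom $(1-a)/2$ at $a$, and an atom $-a/2$ at $1$. By (1), the energy
of $g_\nu$ is $\iint k\,d\nu\,d\nu$, that is,
$$\begin{aligned}
Q(a)&=\frac{7a^3}{54}+(1-a)\frac{7a^2}{36}-a\Big(\frac{a^2}4-\frac{a^3}{18}\Big)
+\frac{a(1-a)^2}{12}-\frac{a(1-a)}2\Big(\frac a2-\frac{a^2}6\Big)+\frac{a^2}{12}\\
&=\frac a{12}-\frac{5a^2}{36}+\frac{11a^3}{108}-\frac{a^4}{36}.
\end{aligned}$$
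We have $Q'(a)=(1-a)^2(3-4a)/36$ and $Q(3/4)=19/1024$. The formula for $g_*$
is obtained by integrating $k(t,\cdot)$ against $\nu$.\hfill$\square$\medskip

Lemmas 1 and 2 give
$$\lambda^2\ge\frac{19}{1024}>\frac1{54}>0.0185.\eqno(4)$$

In \S\S3--5, $g$ is an extremal function, $C$ and $D$ are its contact sets, and
$\nu=\nu_C-\nu_D$. Since $A(g)>0$, the function $w$ is positive on $(0,1)$, so
$C\cap D=\{0,1\}$.

For fixed $u>0$ the derivative $\partial_tk$ is continuous, lies in $[0,1/2]$,
and equals $1/2$ at $t=0$. The second derivative
$\partial_t^2k=-\frac13\min(1/u,\,u^2/t^3)$ is continuous and does not exceed
$1/(3t)$ in modulus. Hence $g=g_\nu$ belongs to $C^1[0,1]\cap C^2(0,1]$, and
$$-3g''(t)=\int_{(0,1]}\min\Big(\frac1u,\frac{u^2}{t^3}\Big)d\nu(u).\eqno(5)$$
Using (2) and $k(1,u)=u/2-u^2/6$, we also get
$$g'(0)=-\frac{\nu(\{0\})}2,\qquad g(1)=\frac{S_D-S_C}{36}.\eqno(6)$$
Since $g\in C^1$, an edge of the hull is tangent to the graph at each of its
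endpoints lying over $(0,1)$.

\section*{3. Pockets}

Let $(u,v)$ be an inner gap of $C$ or of $D$, and let $l$ be the linear function
whose graph carries the corresponding edge of the hull. The {\it pocket} of this
gap is the function $h$ equal to $g-l$ on $[u,v]$ and to zero elsewhere. The
graph of $g-h$ is obtained from that of $g$ by replacing the arc over the gap
with the edge. The function $h$ has constant sign, $h(u)=h(v)=h'(v)=0$, and
$h'(u)=0$ if $u>0$. In particular, $h\in{\cal G}$.\medskip

{\bf Lemma 3.} Put $B=0.127$. The pocket $h$ of an inner gap $(u,v)$ is
orthogonal to $g-h$, and
$$E(h)\le B^2v,\qquad
|h(t)|\le B\sqrt{\frac{vt}3\Big(1-\frac tv\Big)^3}\quad(0\le t\le v).\eqno(7)$$

{\bf Proof.} The function $(th)'=h+th'$ vanishes at $u$ and $v$. Therefore
$$\langle g-h,h\rangle=\int_u^v(tl)''(th)''\,dt=2l'\int_u^v(th)''\,dt=0.$$

Further, $th$ and $(th)'$ vanish at $0$ and $v$. So $(sh)''$ is orthogonal in
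$L_2(0,v)$ to all linear functions. For $0<t\le v$ the squared distance in this
space from the function $s\mapsto(1-s/t)_+$ to the linear functions equals
$$\frac t3-\frac{t^2}{4v}-\frac{12}{v^3}\Big(\frac{t^2}6-\frac{tv}4\Big)^2
=\frac t3\Big(1-\frac tv\Big)^3.$$
Since $h(t)=\int_0^v(1-s/t)_+(sh)''\,ds$, we obtain
$$h(t)^2\le E(h)\cdot\frac t3\Big(1-\frac tv\Big)^3.\eqno(8)$$

For $0\le x\le1$ we have $x(1-x)^3\le27/256$ and $x(1-x)^3\le(1-x)^2/4$.
Taking $x=t/v\ge t$, we see from (8) that on the whole of $[0,1]$
$$|h(t)|\le\sqrt{vE(h)}\;\psi(t),\qquad
\psi(t)=\min\Big(\frac3{16},\,\frac{1-t}{\sqrt{12}}\Big).$$
The function $\psi$ is concave, and its integral is
$\frac3{16}\big(1-\frac{3\sqrt3}{16}\big)=0.1266\ldots<B$.

Suppose that $(u,v)$ is a gap of $D$; the other case is symmetric. Then $h\ge0$,
and $h$ vanishes on $D$. By orthogonality and (1),
$$E(h)=\langle g,h\rangle=\int h\,d\nu_C=\int_0^1I_Ch\,dt\le B\sqrt{vE(h)},$$
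because $I_Ch$ lies below any concave majorant of $h$. This is the first
inequality in (7). The second follows from it and (8).\hfill$\square$

\section*{4. The first run along the boundary}

{\bf Lemma 4.} Every inner gap of $C$ contains a point of $D$, and vice
versa.\medskip

{\bf Proof.} Suppose that an inner gap $(u,v)$ of one set does not meet the
other. Then $\nu$ has no mass in $(u,v)$, and by (5) the pocket satisfies
$h''=c_1+c_2t^{-3}$ there, with constants $c_1,c_2$. So $h''$ is monotone.

If $u>0$, then $h$ and $h'$ vanish at both ends of the gap, and $h\ne0$ inside
it. Hence $h''$ changes sign at least twice, which is impossible. If $u=0$,
then $c_2=0$ and $h=c_1(t-v)^2/2$. Now $h(0)=0$ gives $h\equiv0$, which is also
impossible.\hfill$\square$\medskip

{\bf Lemma 5.} After replacing $g$ with $-g$, if necessary, one of the following
holds.

(i) $D=\{0,1\}$ and $C=[0,a]\cup\{1\}$ for some $a\in[0,1]$.

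(ii) There are numbers $0<a<b<c\le1$ such that $[0,a]\subset C$, $(a,c)$ is a
gap of $C$, and $(0,b)$ is a gap of $D$.\medskip

{\bf Proof.} The function $g(t)/t$ is not constant. Changing the sign of $g$, we
may assume that $g'(0)>s_-:=\inf_{t>0}g(t)/t$. As $t\to0$ we have
$\underline g(t)/t\to s_-$ and $g(t)/t\to g'(0)$. So the points of $D$ do not
accumulate at $0$, and $D$ has a gap $(0,b)$.

If $b=1$, then by Lemma 4 the set $C$ has no inner gaps, and (i) holds. If
$b<1$, then $b$ lies in a gap $(a,c)$ of $C$. By Lemma 4, $C$ has no gaps in
$[0,a]$, and it meets $(0,b)$. Thus $[0,a]\subset C$ and
$a>0$.\hfill$\square$

\section*{5. Excluding a change of direction}

In the situation (ii) the graph turns clockwise on $[0,a]$, then crosses the
hull, and at $b$ touches its lower side.\medskip

{\bf Lemma 6.} The situation (ii) is impossible.\medskip

{\bf Proof.} By (4), it suffices to obtain $\lambda^2\le1/54$ or another
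contradiction. There are three cases.\smallskip

Case {\bf a)}: $b\ge1/2$. Let $h$ be the pocket of the gap $(0,b)$, and put
$g_1=g-h$. By Lemma 3, $\lambda^2=E(h)+E(g_1)$ and $E(h)\le B^2b$. Orthogonality,
(1) and (3) give
$$E(g_1)=\langle g,g_1\rangle=\int g_1\,d\nu\le A(g_1).$$
The function $g_1$ belongs to $C^1$ and is linear on $[0,b]$. So it differs from
$\int_b^1(t-s)_+\,g_1''(s)\,ds$ by a linear function. By $1^\circ$, $2^\circ$ and
the Cauchy--Schwarz inequality,
$$A(g_1)\le\frac12\int_b^1s(1-s)|g_1''|\,ds
\le\Big(\frac{(1-b)^3}{12}\int_b^1s^2g_1''^{\,2}\,ds\Big)^{1/2}.$$
Integration by parts shows that
$$E(g_1)=\int_0^1(sg_1''+2g_1')^2\,ds
=\int_0^1\big(s^2g_1''^{\,2}+2g_1'^{\,2}\big)ds+2g_1'(1)^2
\ge\int_b^1s^2g_1''^{\,2}\,ds.$$
Hence $E(g_1)\le(1-b)^3/12$, and
$$\lambda^2\le B^2b+\frac{(1-b)^3}{12}.$$
The right-hand side is convex in $b$. It equals $0.01848\dots$ at $b=1/2$ and
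$0.01612\dots$ at $b=1$. This contradicts (4).\smallskip

Case {\bf b)}: $b<1/2$ and $c<2b$. The gap $(a,c)$ is then inner. Let $h$ be its
pocket. Since $b\in D$, we have $w(b)=|h(b)|$. Put $y=b/c>1/2$. By $3^\circ$ and
(7),
$$\lambda^2\le w(1/2)\le\frac{w(b)}{2b}\le\frac B2\sqrt{\frac{(1-y)^3}{3y}}
\le\frac B{4\sqrt3}=0.01833\dots,$$
contrary to (4).\smallskip

Case {\bf c)}: $c\ge2b$. We compute the edges of the hull over $(a,c)$ and
$(0,b)$. Put
$$x=\frac ab,\qquad r=1-3x^2+2x^3=(1-x)^2(1+2x),\qquad m=\frac c2-\frac a6,
\qquad\alpha=\int_{[b,1]}\frac{d\nu(u)}u.$$
On $[0,b)$ the measure $\nu$ consists of an atom $-b/2$ at $0$, the Lebesgue
measure on $(0,a)$, and an atom $(c-a)/2$ at $a$. So (5) and (6) give
$g'(0)=b/4$ and
$$-3g''(t)=\begin{cases}
\alpha+\dfrac ma+\ln\dfrac at,&0<t\le a,\\[3mm]
\alpha+\dfrac{ma^2}{t^3},&a\le t\le b.
\end{cases}$$
The tangent at $b$ passes through the origin, that is, $\int_0^btg''\,dt=0$.
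This determines $\alpha$:
$$\frac{\alpha b^2}2+\frac{ma}2+\frac{a^2}4+ma(1-x)=0,\qquad
\alpha b=-x\Big(\frac{c(3-2x)}2+\frac{ax}3\Big).$$
Let $pt+q$ be the tangent at $a$, and put $\delta=g'(a)-g'(b)$. Then
$$p=\frac b4+\int_0^ag''\,dt=\frac b4-\frac{\alpha a+m+a}3
=\frac b4-\frac{cr}6-\frac{a(5-2x^3)}{18},$$
$$q=-\int_0^atg''\,dt=\frac a6\Big(\alpha a+m+\frac a2\Big)
=\frac{acr}{12}+\frac{a^2(1-x^3)}{18},$$
$$\delta=\frac{1-x}3\Big(\alpha b+\frac{m(1+x)}2\Big)
=\frac{c(1-x)^2(1-4x)}{12}-\frac{a(1-x)(1+x+4x^2)}{36}.$$
The hull lies between the tangents at $a$ and at $b$. Hence $w(t)\le q+\delta t$,
and by $3^\circ$
$$\lambda^2\le q+\frac\delta2.\eqno(9)$$

We have $a\le xc/2$. Also $xr=x(1-x)\cdot(1-x)(1+2x)\le\frac14\cdot\frac98$ and
$x^2(1-x^3)\le3x^2(1-x)\le\frac49$. Therefore
$$q\le c^2\Big(\frac{xr}{24}+\frac{x^2(1-x^3)}{72}\Big)
\le c^2\Big(\frac3{256}+\frac1{162}\Big)<\frac{c^2}{54}.$$
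If $x\ge1/4$, then $\delta<0$, and (9) contradicts (4). If $x<1/4$ and
$c\le1/3$, then $\delta\le c/12$, and (9) gives
$\lambda^2\le\frac1{486}+\frac1{72}<\frac1{54}$, again contrary to (4).

It remains to treat $x<1/4$, $c>1/3$. Here we show that the endpoint of the
graph would lie outside its hull. Since $a<1/8$ and $r\le1$,
$$p+q\le\frac b4-\frac{cr}6
+a\Big(-\frac5{18}+\frac1{576}+\frac1{12}+\frac1{144}\Big)
\le b\Big(\frac14-\frac x6\Big)-\frac{cr}6.$$
Using $b\le c/2$ and $r\ge1-3x^2$, we get
$$g(1)\le p+q\le c\Big(-\frac1{24}-\frac x{12}+\frac{x^2}2\Big)\le-\frac c{32}.$$
On the other hand, the gaps of $C$ other than $(a,c)$ lie in $(c,1)$. So
$S_C\le c^3+(1-c)^3$, and by (6)
$$g(1)\ge-\frac{1-3c+3c^2}{36}.$$
Together these inequalities give $3c^2-\frac{33}8c+1\ge0$. But this convex
function is negative at $c=1/3$ and at $c=1$, and hence between these points.
The lemma is proved.\hfill$\square$

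\section*{6. Proof of Theorem ${\cal A}$}

Let $g$ be extremal. By Lemmas 5 and 6, up to a change of sign its contact sets
are $C=[0,a]\cup\{1\}$ and $D=\{0,1\}$. Lemmas 1 and 2 show that
$\lambda^2=E(g)=Q(a)\le19/1024$. Together with (4), this gives
$\lambda=\sqrt{19}/32$, which is Claim 1.

Moreover, $Q(a)=19/1024$ forces $a=3/4$, so the only possible extremal functions
are $\pm g_*$. Conversely, by Lemmas 1 and 2, $A(g_*)\ge E(g_*)=\lambda^2$, so
$g_*$ and its multiples do give equality. This proves Claim 2.\hfill$\square$

\section*{7. Random walks}

Let $Z_1,Z_2,\dots$ be independent identically distributed vectors in the plane
with finite second moment and mean $\mu\ne0$. Denote by $\sigma^2$ the variance
of the component of $Z_1$ orthogonal to $\mu$. Put $X_n=Z_1+\dots+Z_n$,
$G_0=0$ and $G_n=(X_1+\dots+X_n)/n$. Let $A_n$ be the area of the convex hull of
$G_0,\dots,G_n$.\medskip

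{\bf Theorem ${\cal W}$.} Almost surely,
$$\limsup_{n\to\infty}\frac{A_n}{n^{3/2}\sqrt{\ln\ln n}}
=\frac{\sqrt{38}}{64}\,|\mu|\,\sigma.$$

{\bf Proof.} Theorem 3.4 of [1] (in the arXiv numbering), taken for $d=2$, states
that almost surely
$$\limsup_{n\to\infty}\frac{A_n}{\sqrt{2n^3\ln\ln n}}
=\lambda\cdot\frac{|\mu|}2\cdot\sigma,$$
where $\lambda$ is the supremum defined in \S1. By Theorem ${\cal A}$,
$\lambda=\sqrt{19}/32$.\hfill$\square$\bigskip

Finally, convex curves miss the maximum, though only slightly. If
$g\in{\cal G}$ is concave, its contact sets give $A(g)=\int g\,d\nu$ with the
measure $\nu$ of Lemma 2 for $a=1$. So for concave and for convex $g$ we have
$A(g)^2\le Q(1)E(g)=E(g)/54$, whereas $\lambda^2=\frac{513}{512}\cdot\frac1{54}$.
The graph of $g_*$ leaves the boundary of its hull at $t=3/4$, has an inflection
at $t=(9/16)^{1/3}$, and returns to the boundary only at its endpoint.
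\bigskip

\centerline{References}
\medskip

1. W. Cygan, N. Sandri\'c, S. \v Sebek, A. Wade. Iterated-logarithm laws for
convex hulls of random walks with drift // Trans. Amer. Math. Soc., 377 (2024);
arXiv:2307.10027.

2. A. Akopyan, V. Vysotsky. Large deviations of convex hulls of planar random
walks and Brownian motions // Ann. H. Lebesgue, 4 (2021); arXiv:1606.07141.

3. V. Vysotsky. The isoperimetric problem for convex hulls and the large
deviations rate functionals of random walks // arXiv:2306.12359.

4. A.I. Nazarov, F.V. Petrov. On S.L. Tabachnikov's conjecture //
arXiv:math/0507379.

5. J. Lagarias, T. Richardson. Convexity and the average curvature of plane
curves // Geom. Dedicata, 67 (1997).

\end{document}
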